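# Minimax change-point detection with learned kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ independent observations in an arbitrary measurable space, whose distribution changes at an unknown number of instants. For every class of possible changes satisfying a domination and a connectivity condition, we determine the minimax localization error, up to universal constant factors in the error and in the segment length. With at most $D$ segments of length at least $\ell$ and confidence $1-\alpha$, this error is $\log(D/\alpha)/\rho^\star(\ell)$, up to an additive $\log(D/\alpha)$. Here $\rho^\star(\ell)$ is the best signal-to-noise ratio of a kernel learned from $\ell$ observations on each side of a change. The formula holds when $\ell\rho^\star(\ell)\gtrsim\log(n/(\alpha\ell))$, a condition that is necessary when the number of changes is unrestricted. The error is attained by a local version of the kernel change-point procedure. It can also be written in terms of the best error exponent of a two-sample test. We deduce the minimax rates for smooth densities and for large alphabets, with no logarithmic gap.

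## 1. Introduction

Offline change-point detection asks for the number and the positions of the instants at which the distribution of a sequence $X_1,\dots,X_n$ changes. When the observations are texts, graphs or high-dimensional vectors, a parametric description of the changes is rarely available. The kernel change-point procedure (KCP) of Harchaoui and Cappé [9] and Arlot, Celisse and Harchaoui [1] handles such data by least squares in the feature space of a positive semidefinite kernel $k$.

Garreau and Arlot [6] proved that KCP is consistent. Suppose that $k(x,x)\le V$, that there are $D$ segments of length at least $\ell$, and that every change has maximum mean discrepancy at least $\Delta$. If $\ell\Delta^2/V\gtrsim D^2\log n$, a suitably penalized KCP finds $D$ and locates every change within $O(DV\log(n)/\Delta^2)$ observations. The kernel enters only through the signal-to-noise ratio $\Delta^2/V$, and they leave open the problem of maximizing this ratio from the data.

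Optimality has since been studied one model at a time. Verzelen et al. [26] settled the case of a univariate mean, and Pilliat et al. [21] obtained the detection boundary for high-dimensional means. For densities, nearly matching bounds are known for Lipschitz classes in supremum norm [18], and upper bounds are known for Hölder classes in $L^2$ norm [17].

Another line of work replaces the fixed kernel by a trained classifier or score [12, 16]; see Song [24] for a review. For one change and a score trained on separate data, Hore and Ramdas [11] bound the error by the inverse signal-to-noise ratio of the score, and prove optimality when the two distributions are known. To our knowledge, none of these results compares learned scores with arbitrary procedures when the distributions are unknown.

Two questions therefore remain. What determines the difficulty of a general change-point problem? Is the best kernel that can be learned from the data as good as the best procedure of any kind?

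We answer both. Let $r^\star$ be the minimax localization error at confidence $1-\alpha$, and let $L=\log(D/\alpha)$. For an essentially arbitrary class of changes, Theorems 3.1 and 3.2 show that, above the detection threshold,

$$
r^\star+L\;\asymp\;\frac{L}{\rho^\star(\ell)}\;\asymp\;\frac{\ell\,L}{E^\star(\ell)}. \tag{1.1}
$$

Here $\rho^\star(\ell)$ is the best signal-to-noise ratio of a kernel learned from two samples of size $\ell$, and $e^{-E^\star(\ell)}$ is the smallest level of a powerful two-sample test based on these samples. The constants, including constant factors in the arguments of $\rho^\star$ and $E^\star$, are universal. The upper bound is attained by running KCP locally with a learned kernel of rank one.

The main difficulty is the lower bound. With no structure on the model, there is no explicit family of hard instances to construct. We show instead that every accurate change-point estimator can be converted into a method for learning a good kernel.

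Some steps of this conversion have precedents. Gerber and Polyanskiy [8] and Gerber, Han and Polyanskiy [7] studied the classification of a block of observations from two reference samples. They computed its sample complexity for several specific classes, and [7] shows that classifiers are optimal or nearly optimal for those classes. Vadhan [25] and Kothari and Livni [13] converted tests into predictors by a hybrid argument. From a test on $M$ observations, the argument of [13] gives a signal-to-noise ratio of order $1/M^2$. We need the order $E/M$ for a test of level $e^{-E}$, with high probability.

Section 4 applies the general results. For smooth densities it improves the independent case of [17] by polynomial factors, in both the detection threshold and the localization error.

## 2. Change-point detection with a learned kernel

Throughout, $c$ and $C$ denote positive constants whose values may change from line to line. They are universal unless stated otherwise. Non-integer sample sizes are rounded down.

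### 2.1. Change-point problem

Let $X_1,\dots,X_n$ be independent, with values in a measurable space $\mathcal X$. The true segmentation $0=\tau_0^\star<\dots<\tau^\star_{D^\star}=n$ is such that $X_i\sim P_j$ for $\tau^\star_{j-1}<i\le\tau^\star_j$, with $P_j\ne P_{j+1}$. The loss of an estimated segmentation $\widehat\tau$ with $\widehat D$ segments is

$$
\mathrm d_\infty(\widehat\tau,\tau^\star)=\max_j|\widehat\tau_j-\tau_j^\star|\quad\text{if }\widehat D=D^\star,\qquad \mathrm d_\infty(\widehat\tau,\tau^\star)=+\infty\quad\text{otherwise.}
$$

A *class of changes* $\mathcal C$ is a non-empty set of ordered pairs of distinct probability measures on $\mathcal X$. Given integers $\ell$ and $D$, a sequence is *admissible* if it has at most $D$ segments, all of length at least $\ell$, and $(P_j,P_{j+1})\in\mathcal C$ for every $j$.

The *minimax error* $r^\star$ is the smallest integer $m\ge0$ such that some estimator satisfies

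$$
\mathbb P\big(\mathrm d_\infty(\widehat\tau,\tau^\star)\le m\big)\ge1-\alpha
$$

for all admissible sequences. If there is no such integer, $r^\star=+\infty$. The estimator may be randomized and may depend on $(\mathcal C,n,\ell,D,\alpha)$.

### 2.2. Learning a kernel

A *witness* is a measurable function $g:\mathcal X\to[-1,1]$. It defines the rank-one kernel $(x,y)\mapsto g(x)g(y)$. For a pair $(P,Q)$, writing $Pg=\int g\,dP$, set

$$
\Delta(g)=Qg-Pg,\qquad V(g)=Pg^2+Qg^2,\qquad S(g)=2\Delta(g)-V(g).
$$

We call $S(g)$ the *score* of $g$. Since $\max_{\lambda\in\mathbb R}S(\lambda g)=\Delta(g)^2/V(g)$, the score of a well-scaled witness is the signal-to-noise ratio of its kernel.

Let $\nu=P+Q$ and $\eta=d(Q-P)/d\nu$, so that $|\eta|\le1$. For every $g\in L^2(\nu)$,

$$
S(g)=\|\eta\|^2_{L^2(\nu)}-\|g-\eta\|^2_{L^2(\nu)}. \tag{2.1}
$$

Hence $S$ is concave, $S\le2$, and clipping a function to $[-1,1]$ does not decrease its score. The largest possible score, $\|\eta\|^2_{L^2(\nu)}$, is within a factor two of $\int(\sqrt{dP}-\sqrt{dQ})^2$. This link between squared loss and signal-to-noise ratio is used for testing by Kübler et al. [14].

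A *learner* associates a witness, for every $N$, with two independent samples

$$
Y_1^-,\dots,Y_N^-\sim P,\qquad Y_1^+,\dots,Y_N^+\sim Q
$$

and an independent random seed. The witness is jointly measurable in the samples, the seed and its argument. The *learnable signal-to-noise ratio* of $\mathcal C$ is

$$
\rho^\star(N,\delta)=\sup\Big\{\rho\ge0:\ \text{some learner has }\mathbb P\big(S(\widehat g)\ge\rho\big)\ge1-\delta\text{ at size }N,\text{ for all }(P,Q)\in\mathcal C\Big\}.
$$

It is non-decreasing in $N$ and in $\delta$.

### 2.3. Local kernel change-point procedure (LKCP)

The procedure takes as inputs a learner and a level $\alpha$.

A *window* $w$ of scale $N\in\{1,2,4,\dots\}$ is a set $\{a+1,\dots,a+7N\}\subset\{1,\dots,n\}$, where $a$ is a multiple of $N$. It consists of seven consecutive blocks $B_1,\dots,B_7$ of length $N$. Its *core* is $B_3\cup B_4\cup B_5$. A core *contains* the change-point $\tau$ if it contains both $\tau$ and $\tau+1$.

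**Step 1: learning.** In each window $w$, apply the learner to the observations of $B_1$ and $B_7$, and call the result $g_w$.

**Step 2: detection.** Flag $w$ if

$$
\prod_{i\in B_3}\Big(1+\frac{g_w(X_{i+2N})-g_w(X_i)}6\Big)\ \ge\ \frac{n^2}{\alpha N^2}.
$$

Go through the flagged windows by increasing scale, and from left to right within a scale. Keep a core if it is disjoint from all cores kept before. Let $t_1<\dots<t_{\widehat D-1}$ be the first indices of the kept cores, and set $t_0=0$ and $t_{\widehat D}=n$.

**Step 3: localization.** For $1\le j<\widehat D$, let $\widehat\ell_j=\min(t_j-t_{j-1},\,t_{j+1}-t_j)$. If $\widehat\ell_j<8$, set $\widehat\tau_j=t_j$. Otherwise, let $N$ be the largest power of two not exceeding $\widehat\ell_j/8$, and let $w$ be the window of scale $N$ with $t_j\in B_4$. Define $\widehat\tau_j$ as the smallest minimizer, over $a+2N\le t\le a+5N$, of

$$
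\min_{m_-,m_+\in\mathbb R}\ \Big\{\sum_{i=a+N+1}^{t}\big(g_w(X_i)-m_-\big)^2+\sum_{i=t+1}^{a+6N}\big(g_w(X_i)-m_+\big)^2\Big\}. \tag{2.2}
$$

Criterion (2.2) is the KCP criterion with two segments and kernel $g_w(x)g_w(y)$. The window of Step 3 exists because $4N\le\widehat\ell_j/2$. The estimates are increasing because $|\widehat\tau_j-t_j|\le\widehat\ell_j/4$.

The ingredients of LKCP are known. Training on the two ends of a window appears in [12], the product in Step 2 is a betting statistic as in [23], and the priority given to short intervals comes from [2, 21].

### 2.4. Assumptions

The first assumption is used only for lower bounds.

**Assumption 1.** All laws appearing in $\mathcal C$ are dominated by a common $\sigma$-finite measure. Moreover, there are three laws $R_1,R_2,R_3$ such that, for every $(P,Q)\in\mathcal C$, some $i$ satisfies $(R_i,P)\in\mathcal C$ and $(Q,R_i)\in\mathcal C$.

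The second part allows several changes to be placed in one sequence. The usual classes have the form $\mathcal C=\{(P,Q)\in\mathcal P^2:\operatorname{dist}(P,Q)\ge\kappa\}$, for a model $\mathcal P$ and a pseudometric. For these, the second part holds as soon as $\mathcal P$ contains three laws at mutual distances at least $2\kappa$. Indeed, each of $P$ and $Q$ is at distance less than $\kappa$ from at most one of them.

**Assumption 2.** We have $0<\alpha\le1/4$, $\ 4\le D\le n/\ell$, and $\ell\ge L:=\log(D/\alpha)$.

The choice $D=\lfloor n/\ell\rfloor$ leaves the number of changes unrestricted.

## 3. Theoretical guarantees

### 3.1. Main result

**Theorem 3.1.** *There is a universal constant $C$ with the following property. Suppose that Assumption 2 holds. Fix any $\delta\in[(\alpha/D)^4,\ \alpha/(20D)]$ and write $\rho^\star(N)=\rho^\star(N,\delta)$.*

*(a) If*

$$
\ell\,\rho^\star(\ell/C)\ \ge\ C\log\frac n{\alpha\ell}, \tag{3.1}
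$$

*then*

$$
r^\star\le\frac{C\,L}{\rho^\star(\ell/C)},
$$

*and LKCP with a suitable learner attains this bound.*

*(b) Under Assumption 1,*

$$
r^\star\ \ge\ \min\Big\{\frac\ell2,\ \frac{L}{C\,\rho^\star(C\ell)}-L\Big\}.
$$

The proof is in Section 6.4.

Since $\rho^\star\le2$, the two bounds give the first equivalence in (1.1). The term $-L$ matters only when $\rho^\star$ is of constant order. It cannot be removed, because changes between known, mutually singular laws are located without error.

The theorem also identifies the detection threshold. By (b), an error smaller than $\ell/2$ requires $\ell\rho^\star(C\ell)\ge cL$. When $D=\lfloor n/\ell\rfloor$, this is condition (3.1) up to constants.

When $D$ and $\alpha$ are fixed, the error is of order $1/\rho^\star$, with no factor $\log n$.

### 3.2. Link with two-sample testing

Let $E^\star(N)$ be the supremum of the numbers $E\ge0$ for which some test $\psi:\mathcal X^N\times\mathcal X^N\to[0,1]$ has both of the following properties:

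- its rejection probability is at most $e^{-E}$ whenever the two samples come from the same law;
- its type II error is at most $\alpha/(200D)$ for every $(P,Q)\in\mathcal C$.

**Theorem 3.2.** *There is a universal constant $C$ such that, under Assumption 2, the following holds.*

*(a) If $E^\star(\ell/C)\ge C\log(n/(\alpha\ell))$, then*

$$
r^\star\le\frac{C\,\ell L}{E^\star(\ell/C)}.
$$

*(b) Under Assumption 1,*

$$
r^\star\ge\min\Big\{\frac\ell2,\ \frac{\ell L}{C\,E^\star(C\ell)}-L\Big\}.
$$

The proof is in Section 6.5. A two-sample test says nothing about location, yet its best exponent determines the best localization error. In particular, every high-confidence bound for two-sample testing yields a bound for multiple change-point estimation.

### 3.3. Guarantees for an arbitrary learner

The upper bounds follow from a finer statement, which allows changes of different sizes and spacings. Let $\ell_j=\min(\tau^\star_j-\tau^\star_{j-1},\,\tau^\star_{j+1}-\tau^\star_j)$.

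**Theorem 3.3.** *Run LKCP with any learner and $\alpha\le1/4$. Let $\delta>0$ and $J\subset\{1,\dots,D^\star-1\}$. Suppose that for each $j\in J$ there is a number $\rho_j$ such that:*

- *for every power of two $N\in[\ell_j/128,\ell_j]$, the learner has score at least $\rho_j$ on $(P_j,P_{j+1})$ with probability at least $1-\delta$;*
- *$\ell_j\rho_j\ge C\log(n/(\alpha\ell_j))$, for a large enough universal constant $C$.*

*Then there is an event $\Omega$, of probability at least $1-\alpha/2-5|J|\delta$, on which:*

*(i) every kept core contains a true change-point, so that $\widehat D\le D^\star$;*

*(ii) for each $j\in J$, some kept core of length at most $\ell_j/20$ contains $\tau_j^\star$ and no other change-point.*

*Moreover, if $j\in J$ and $j-1,\,j+1\in J\cup\{0,D^\star\}$, the estimate $\widehat\tau_{(j)}$ obtained from this core satisfies*

$$
\mathbb P\big(\Omega\cap\{|\widehat\tau_{(j)}-\tau^\star_j|\ge u\}\big)\le8\,e^{-u\rho_j/4096}\qquad\text{for all }u>0. \tag{3.2}
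$$

The proof is in Section 6.2. Taking $J=\emptyset$ shows that the protection against false detections needs no assumption on the learner or on the distributions.

## 4. Examples

Assumption 2 is in force throughout this section, and the proofs are in the Appendix. Kernels are measurable and positive semidefinite, with a separable reproducing kernel Hilbert space $\mathcal H$. We write

$$
\mu=\int k(\cdot,y)\,d(Q-P)(y),\qquad \Delta_k=\|\mu\|_{\mathcal H}.
$$

### 4.1. A given kernel

**Corollary 4.1.** *Let $\mathcal C$ be the class of pairs with $\Delta_k\ge\Delta$ and $\int k(x,x)\,d\nu(x)\le V$. If $\ell\Delta^2/V\ge C\log(n/(\alpha\ell))$, then LKCP with a suitable learner has error at most $CLV/\Delta^2$ with probability at least $1-\alpha$.*

The proof shows that restricting to kernels of rank one costs only a constant factor in the signal-to-noise ratio. Compared with the guarantees of [6] for the original KCP, the polynomial factors in $D$ disappear and a second moment suffices. Under a second moment condition, [6] obtains an error of order $\sqrt n$ and needs $D^\star$ to be known.

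A ratio much larger than $\Delta_k^2/V$ can often be learned from the same kernel. For $\lambda>0$, define

$$
\widehat\mu=\frac1N\sum_{i=1}^N\big(k(\cdot,Y_i^+)-k(\cdot,Y_i^-)\big),\qquad \widehat g_{k,\lambda}=\max\{-1,\min\{1,\lambda\widehat\mu\}\}.
$$

**Proposition 4.1.** *Let $k$ be bounded, with $\sup_x\int|k(x,y)|\,d\nu(y)\le A$ and $\iint k^2\,d\nu\,d\nu\le F$. If*

$$
0<\lambda\le\min\Big\{\frac1{10A},\ \frac{N\Delta_k^2}{1024\,F}\Big\},
$$

*then $S(\widehat g_{k,\lambda})\ge\lambda\Delta_k^2$ with probability at least $1-2\exp(-cN\Delta_k^2/A)$.*

### 4.2. Smooth densities

Let $s>0$. Consider the densities $p$ on $\mathbb R^d$ with $\|p\|_\infty\le\Lambda$ whose Fourier transform satisfies

$$
(2\pi)^{-d}\int_{|\omega|>t}|\mathcal Fp(\omega)|^2\,d\omega\le\Lambda^2t^{-2s}\qquad\text{for all }t>0.
$$

For $\Lambda$ large enough, this model contains any given uniformly bounded Sobolev ball of order $s$. It also contains any given Hölder ball of order $s$ with a fixed compact support. Let $\mathcal C$ be the class of pairs of such densities with $\|p-q\|_2\ge\kappa$.

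**Corollary 4.2.** *Let $\Lambda\ge\Lambda_0(s,d)$ and $\kappa\le\kappa_0(s,d)$, and set*

$$
\gamma=\frac1{\kappa^2}+\frac1{\ell\,\kappa^{4+d/s}}.
$$

*With constants depending only on $(s,d,\Lambda)$,*

$$
r^\star\ge c\min\{\ell,L\gamma\},\qquad\text{and}\qquad r^\star\le CL\gamma\quad\text{if }\ \ell\ge C\gamma\log\frac n{\alpha\ell}. \tag{4.1}
$$

*If $\ell\ge C\gamma\,[\log(n/(\alpha\ell))+\log\log\ell]$, the upper bound is attained in polynomial time by LKCP with a learner that depends on none of $s,\Lambda,\kappa,\ell,D$.*

Take $\ell\asymp n$ and $\alpha$ fixed. There are three regimes.

| Size of the changes | Minimax error |
|---|---|
| $\kappa^2\ll n^{-4s/(4s+d)}$ | at least of order $n$ |
| $n^{-4s/(4s+d)}\ll\kappa^2\le n^{-2s/(2s+d)}$ | $n^{-1}\kappa^{-4-d/s}$ |
| $\kappa^2\ge n^{-2s/(2s+d)}$ | $\kappa^{-2}$ |

In comparison, [17] requires $\kappa^2\gg n^{-2s/(2s+d)}\log n$, and its refined estimator has error $O_{\mathbb P}(\kappa^{-2-d/s})$. That paper allows mixing data, which we do not. The exponents above agree with the trade-off found in [8] for classifying a block under total variation separation.

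### 4.3. Large alphabets

**Corollary 4.3.** *Let $\mathcal X$ have $K\ge3$ elements, and let $\mathcal C$ be the class of all pairs at total variation distance at least $\kappa$, where $\kappa\le\kappa_0$. Then (4.1) holds, with universal constants, for*

$$
\gamma=\frac1{\kappa^2}+\frac K{\ell\kappa^4}+\frac{K^2}{\ell^2\kappa^4}.
$$

## 5. Discussion

**Choice of the kernel.** Theorem 3.1 shows that maximizing the signal-to-noise ratio, as suggested in [6], is optimal up to constants when it is done separately around each change. By (2.1), this is a least-squares regression of the label "before or after" on the observation. The gain from learning can be polynomial. In Section 4.2, a witness chosen in advance has score $O(\kappa^{2+d/s})$ on some pair, by (A.1) with $N=0$. A learned witness reaches the order $\min\{\kappa^2,\ell\kappa^{4+d/s}\}$.

**Adaptation.** Lemma 6.3 combines $T$ learners into one, losing a constant factor and an additive term $C\log(2T/\delta)/N$ in the score. A single procedure therefore attains the bound of Theorem 3.1(a) over $T$ classes at once, provided $\log T$ is added to the logarithm in (3.1). The order of the localization error is unchanged.

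**Limitations.** The universal constants in our proofs are large. The two bounds involve $\rho^\star$ at $\ell/C$ and at $C\ell$, so they give a single rate only when $\rho^\star$ varies regularly, as it does in Section 4. When $D$ is much smaller than $n/\ell$, we do not claim that (3.1) is necessary. For a general class, an optimal learner need not be computable efficiently. Finally, the results concern independent data and LKCP, and they do not show that the globally penalized KCP is minimax.

## 6. Proofs

For the upper bounds, we condition on the learned witness and study bounded real variables (Sections 6.1 and 6.2). For the lower bounds, we turn a change-point estimator successively into a classifier of blocks, a test with a very small level, and a learner (Section 6.3).

### 6.1. Concentration for a fixed witness

Since $e^x\le1+x+x^2$ on $[-1,1]$, a random variable $\xi$ with $|\theta\xi|\le1$ satisfies

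$$
\mathbb E\,e^{\theta(\xi-\mathbb E\xi)}\le e^{\theta^2\mathbb E\xi^2}. \tag{6.1}
$$

**Lemma 6.1.** *For a witness $g$, let $W=\prod_{i=1}^N\big(1+(g(Y_i^+)-g(Y_i^-))/6\big)$. If $P=Q$, then $\mathbb EW=1$. In all cases, $\mathbb E[1/W]\le e^{-NS(g)/12}$.*

*Proof.* The first claim follows from independence. For the second, use $(1+x)^{-1}\le1-x+\frac32x^2$ for $x\ge-1/3$, together with $\mathbb E(g(Y^+)-g(Y^-))^2\le2V(g)$. The inverse of each factor then has expectation at most $1-\Delta(g)/6+V(g)/12=1-S(g)/12$. ∎

**Lemma 6.2.** *Let $X_1,\dots,X_{5N}$ be independent, with law $P$ up to an index $\tau\in[N,4N]$ and law $Q$ afterwards. Suppose that $S(g)\ge\rho>0$. Let $\widehat t$ minimize the two-segment least-squares criterion of the values $g(X_i)$ over $N\le t\le4N$. There is an event $G$ with $\mathbb P(G^c)\le2e^{-cN\rho}$ such that*

$$
\mathbb P\big(G\cap\{|\widehat t-\tau|\ge u\}\big)\le2e^{-u\rho/4096}\qquad\text{for all }u>0.
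$$

*Proof.* Write $\Delta=\Delta(g)$, so that $\Delta\ge\rho/2$ and $V(g)\le2\Delta$. Let $\varepsilon_i=g(X_i)-\mathbb Eg(X_i)$. By (6.1), for $|\theta|\le1$, the successive products of the variables $\exp(\theta\varepsilon_i-2\theta^2\Delta)$, taken in any fixed order, form a non-negative supermartingale. Define

$$
G=\Big\{\max_{t\le5N}\Big|\sum_{i\le t}\varepsilon_i\Big|\le\frac{N\Delta}{24}\Big\}.
$$

The maximal inequality with $\theta=\pm1/480$ gives $\mathbb P(G^c)\le2e^{-N\Delta/23040}$.

Suppose that $G$ holds and that $\widehat t>\tau$. Let $m_-$ and $m_+$ be the empirical means on the two sides of $\widehat t$. Each side has at least $N$ points, and $\tau/\widehat t\ge1/4$. Therefore

$$
m_-\le Qg-\frac\Delta4+\frac\Delta{24},\qquad|m_+-Qg|\le\frac\Delta{12}.
$$

It follows that $m_+>m_-$ and $(m_-+m_+)/2\le Qg-\Delta/16$.

The triple $(\widehat t,m_-,m_+)$ has a sum of squares no larger than that of $(\tau,m_-,m_+)$. This means that

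$$
(m_+-m_-)\sum_{\tau<i\le\widehat t}\big(2g(X_i)-m_--m_+\big)\le0,
$$

and hence $\sum_{\tau<i\le\widehat t}\varepsilon_i\le-(\widehat t-\tau)\Delta/16$. If $\widehat t-\tau\ge u$, the supermartingale with $\theta=-1/64$ started at $\tau$ thus reaches $e^{u\Delta/2048}$. This has probability at most $e^{-u\rho/4096}$.

The case $\widehat t<\tau$ is symmetric. On $G$ we then have $|m_--Pg|\le\Delta/24$ and $m_+\ge Pg+\Delta/4-\Delta/12$, and we run the supermartingale with $\theta=1/64$ backwards from $\tau$. ∎

**Lemma 6.3.** *Given witnesses $g_1,\dots,g_T$ and two samples of size $N$, one can construct a witness $\widehat g$ such that, for every $\delta\in(0,1)$, with probability at least $1-\delta$,*

$$
S(\widehat g)\ge\frac14\max_tS(g_t)-\frac{16\log(2T/\delta)}N.
$$

*Proof.* Let $\widehat S(g)$ be the empirical version of $\Delta(g)-V(g)/4$. Then $N\widehat S(g)$ is a sum of independent terms $\pm g(Y_i^\pm)-g(Y_i^\pm)^2/4$, each at most $\frac54|g(Y_i^\pm)|$ in absolute value. Put $x=16\log(2T/\delta)/N$. By (6.1) with $\theta=\pm1/16$ and a union bound, with probability at least $1-\delta$,

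$$
\big|\widehat S(g_t)-\Delta(g_t)+V(g_t)/4\big|\le V(g_t)/8+x\qquad\text{for all }t.
$$

Let $g$ maximize $\widehat S$ among the $g_t$, and set $\widehat g=g/4$. On this event, for every $t$,

$$
2S(\widehat g)=\Delta(g)-\frac{V(g)}8\ge\widehat S(g_t)-x\ge\Delta(g_t)-\frac{3V(g_t)}8-2x\ge\frac{S(g_t)}2-2x.\qquad∎
$$

### 6.2. Proof of Theorem 3.3

Since $\rho_j\le2$ and $C$ is large, $\ell_j\ge128$ for every $j\in J$. Let $N_j$ be the power of two in $(\ell_j/128,\ell_j/64]$, and let $w_j$ be the window of scale $N_j$ with $\tau^\star_j\in B_4$. Let $\mathcal W_j$ be the set of windows with scale in $[\ell_j/20,\ell_j/7]$ and $\tau_j^\star\in B_4\cup B_5$. There are at most two such scales, so $|\mathcal W_j|\le4$.

All these windows lie inside the two segments adjacent to $\tau_j^\star$. Their witnesses are therefore learned from a sample of $P_j$ and a sample of $P_{j+1}$, independently of the five inner blocks.

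**Definition of $\Omega$.** Let $\Omega$ be the event on which:

1. the core of every flagged window contains a change-point;
2. $w_j$ is flagged for every $j\in J$;
3. for every $j\in J$ and $w\in\mathcal W_j$, we have $S(g_w)\ge\rho_j$, and the event $G$ of Lemma 6.2 holds for $g_w$ on $B_2\cup\dots\cup B_6$.

By Lemma 6.1 and Markov's inequality, a window whose core contains no change-point is flagged with probability at most $\alpha N^2/n^2$. There are at most $n/N$ windows of scale $N$, and $N\le n/7$. The first property thus fails with probability at most $2\alpha/7$.

For a given $j\in J$, Lemmas 6.1 and 6.2 show that the other two properties fail with probability at most

$$
5\delta+\frac{n^2}{\alpha N_j^2}\,e^{-N_j\rho_j/12}+8e^{-c\ell_j\rho_j}\ \le\ 5\delta+\frac{\alpha\ell_j}{5n}.
$$

The last inequality holds for large $C$ because $n/(\alpha\ell_j)\ge8$. Since $\sum_j\ell_j\le n$, we obtain $\mathbb P(\Omega^c)\le\alpha/2+5|J|\delta$.

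**Detection.** We now work on $\Omega$. The kept cores are disjoint, so (i) holds.

Let $j\in J$. As $w_j$ is flagged, its core meets a kept core of scale at most $N_j$, possibly itself. All points of this kept core are within $5N_j<\ell_j$ of $\tau_j^\star$. It contains a change-point, which can only be $\tau_j^\star$. Its length is at most $3\ell_j/64$, which proves (ii).

**Localization.** Let $j$ be as in (3.2), and let $t_i$ be the first index of the kept core containing $\tau_j^\star$. Then $0\le\tau_j^\star-t_i\le3\ell_j/64$. By (i) and (ii), the points $t_{i-1}$ and $t_{i+1}$ approximate $\tau^\star_{j-1}$ and $\tau^\star_{j+1}$ in the same way, and exactly in the case of an endpoint. Each of the two adjacent segment lengths is therefore estimated with relative error at most $3/64$, so that

$$
\tfrac{61}{64}\,\ell_j\le\widehat\ell_i\le\tfrac{67}{64}\,\ell_j.
$$

The scale $N$ chosen in Step 3 thus lies in $[\ell_j/20,\ell_j/7]$. Since $t_i\in B_4$ and $0\le\tau_j^\star-t_i<N$, the chosen window belongs to $\mathcal W_j$. Applying Lemma 6.2 conditionally on $g_w$, and summing over the at most four windows of the deterministic set $\mathcal W_j$, gives (3.2). ∎

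### 6.3. From an estimator to a learner

We write $P^-=P$ and $P^+=Q$. Under Assumption 1, $\mathcal C$ is the union of the three classes

$$
\mathcal C_i=\{(P,Q)\in\mathcal C:\ (R_i,P)\in\mathcal C,\ (Q,R_i)\in\mathcal C\}.
$$

#### 6.3.1. Classifying a block

**Lemma 6.4.** *Suppose that Assumptions 1 and 2 hold and that $b:=2r^\star+1\le\ell$. Fix $i\in\{1,2,3\}$ and an odd integer $q$. There is a deterministic rule that guesses a sign $\sigma$ from $q\ell$ observations of $P$, $q\ell$ observations of $Q$ and $qb$ observations of $P^\sigma$. Its error probability is at most $2e^{-qL/28}$, for all $(P,Q)\in\mathcal C_i$ and both values of $\sigma$.*

*Proof.* For $\theta=(P,Q,\sigma)\in\mathcal C_i\times\{-,+\}$, call *pattern* a vector with law $P^{\otimes\ell}\otimes(P^\sigma)^{\otimes b}\otimes Q^{\otimes\ell}$. Take a finitely supported prior on $\theta$, and let $\varepsilon$ be the Bayes error for guessing $\sigma$ from one pattern.

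Let $K=\lfloor D/4\rfloor\ge D/7$, and draw $\theta_1,\dots,\theta_K$ independently from the prior. Concatenate the $K$ patterns, following each one by a run of at least $\ell$ observations of $R_i$, so that the total length is $n$. This is possible, with deterministic run lengths, because $K(3\ell+b)\le n$. The resulting sequence is admissible and has $3K$ segments.

The two possible positions of the change inside a pattern are $b>2r^\star$ apart. A minimax estimator therefore recovers all $K$ signs with probability at least $1-\alpha$. On the other hand, the $K$ signs are independent given the data, and the posterior of each depends only on its own pattern. No rule recovers them all with probability greater than $(1-\varepsilon)^K$. Thus $(1-\varepsilon)^K\ge1-\alpha$, and

$$
\varepsilon\le\min\Big\{\alpha,\frac{-\log(1-\alpha)}K\Big\}\le\varepsilon_0:=\min\Big\{\frac14,\ 10e^{-L}\Big\}.
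$$

By domination, the randomized rules form a convex, weak-$*$ compact subset of an $L^\infty$ space, on which each error probability is affine and continuous. By the minimax theorem [5], the smallest maximal error is attained and equals the supremum of the Bayes errors over finitely supported priors. So one randomized rule has error at most $\varepsilon_0$ for every $\theta$.

A majority vote over $q$ independent patterns has error at most

$$
\big(4\varepsilon_0(1-\varepsilon_0)\big)^{q/2}\le\min\{3/4,\ 40e^{-L}\}^{q/2}\le e^{-qL/28},
$$

where we used $40\,(3/4)^{13}<1$. Replacing this randomized rule by its most likely output at most doubles the error. ∎

#### 6.3.2. Testing the labels

A *labelled sample* from $(P,Q)$ consists of independent pairs $(Z_j,\sigma_j)$, where $\sigma_j$ is a uniform sign and $Z_j\sim P^{\sigma_j}$ given $\sigma_j$.

A *label test* of size $M$ is a measurable map $\psi:\mathcal X^M\times\{\pm1\}^M\to[0,1]$. Its *level* is the supremum of $\mathbb E\psi$ over all pairs with $P=Q$. Its *type II error* at $(P,Q)$ is $\mathbb E[1-\psi]$.

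A block classifier may answer arbitrarily when $P=Q$, so checking its answers on two blocks gives only a constant level. To obtain a small level, we check it on all subsamples.

We use Borell's reverse hypercontractive inequality, in the following special case of the two-function form in [20]. If $(\sigma_j,\sigma_j'')_{j\le M}$ are independent pairs of uniform signs with correlation $1/2$, then for all sets $A,A''\subset\{\pm1\}^M$,

$$
\mathbb P(\sigma\in A,\ \sigma''\in A'')\ge\mathbb P(\sigma\in A)^2\,\mathbb P(\sigma''\in A'')^2. \tag{6.2}
$$

**Lemma 6.5.** *Let $\varphi:\mathcal X^b\to\{\pm1\}$ be measurable, let $E\ge3$, and set $M=8b+\lceil160E\rceil$. One can construct from $\varphi$ a label test of size $M$ and level at most $e^{-E}$. Its type II error is at most $e^{-E}$ at every pair $(P,Q)$ such that*

$$
P^{\otimes b}(\varphi=+1)\le e^{-5E}\qquad\text{and}\qquad Q^{\otimes b}(\varphi=-1)\le e^{-5E}.
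$$

*Proof.* Call $U\subset\{1,\dots,M\}$ *concordant* for $(z,\sigma)$ if, for each of the two signs, $U$ contains at least $b$ indices with that label and $\varphi$ returns that sign on the first $b$ corresponding points. Let $u=e^{-3E}/2$. Set $\psi(z,\sigma)=1$ if the proportion of non-concordant sets, among all $2^M$ subsets, is at most $u$. Otherwise set $\psi(z,\sigma)=0$.

*Type II error.* Let $U$ be a uniform random subset, independent of the labelled sample. The number of indices of $U$ with a given label is binomial with parameters $(M,1/4)$. By Hoeffding's inequality, it is smaller than $b\le M/8$ with probability at most $e^{-M/32}\le e^{-5E}$. Given $U$ and the labels, the selected points are samples of $P$ and of $Q$. So $U$ is non-concordant with probability at most $4e^{-5E}$. Markov's inequality gives $\mathbb P(\psi=0)\le8e^{-2E}\le e^{-E}$.

*Level.* When $P=Q$, the labels are uniform and independent of the points. Fix $z$, let $A=\{\sigma:\psi(z,\sigma)=1\}$, and let $a=2^{-M}|A|$. It suffices to show that $a\le e^{-E}$.

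Draw $\sigma$ and $U$ uniformly and independently. Let $\sigma'$ be equal to $-\sigma$ on $U$, and to fresh uniform signs outside $U$. Then $\sigma'$ is also uniform and independent of $U$.

Passing from $\sigma$ to $\sigma'$ exchanges the two labels on $U$, so $U$ cannot be concordant for both. By the definition of $A$,

$$
\mathbb P(\sigma\in A,\ \sigma'\in A)\le2\,\mathbb P(\sigma\in A,\ U\text{ is not concordant for }\sigma)\le2au.
$$

The pairs $(\sigma_j,-\sigma_j')$ are independent, with correlation $1/2$. By (6.2) with $A''=-A$, the left-hand side is at least $a^4$. Hence $a^3\le2u=e^{-3E}$. ∎

#### 6.3.3. Learning a witness

The next proof first writes the test as a sequence of bets on the labels, in the spirit of [13, 22, 25]. Each bet depends on all the points of the sample, so a martingale argument does not show that it predicts well at a new point. We average the bets over the subsamples of a pool twice as large. This turns their total gain into an average of hold-out gains, to which Hoeffding's convexity argument [10] applies.

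**Lemma 6.6.** *Let $\psi$ be a label test of size $M$ and level at most $e^{-E}$, with $E\ge24$. One can construct from $\psi$ a learner that uses two samples of size $2M$ and has the following property. At every pair $(P,Q)$ where $\psi$ has type II error at most $\beta$,*

$$
\mathbb P\Big(S(\widehat g)\ge\frac E{12M}\Big)\ge1-4\beta-3e^{-E/16}.
$$

*Proof.* **The bets.** Let $\overline\psi(z)$ be the average of $\psi(z,\sigma)$ over $\sigma\in\{\pm1\}^M$. Define

$$
W(z,\sigma)=\frac12+\frac{\psi(z,\sigma)}{2\overline\psi(z)},
$$

with $W=1$ if $\overline\psi(z)=0$. Let $W_i$ be the average of $W$ over $\sigma_{i+1},\dots,\sigma_M$. Then $W_0=1$, $W_M=W$ and $W_i\ge1/2$.

Since $W_{i-1}$ is the average of $W_i$ over $\sigma_i$, we can write $W_i=W_{i-1}(1+\sigma_if_i)$, where $f_i=f_i(z;\sigma_1,\dots,\sigma_{i-1})\in(-1,1)$. Thus

$$
\log W=\sum_{i=1}^M\log(1+\sigma_if_i). \tag{6.3}
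$$

**The learner.** Using random signs and the two samples, form a labelled sample $(Z_j,\sigma_j)_{j\le2M-1}$. For an injection $\pi:\{1,\dots,M\}\to\{1,\dots,2M-1\}$, let $(Z_\pi,\sigma_\pi)$ be the corresponding ordered subsample, and let $W_\pi=W(Z_\pi,\sigma_\pi)$.

Let $f_{\pi,i}(x)$ be the value of $f_i$ on this subsample after replacing its $i$-th point by $x$. Write $\langle\cdot\rangle$ for the uniform average over $(\pi,i)$. The learner outputs

$$
\widehat g=\tfrac13\langle f_{\pi,i}\rangle.
$$

**The average gain is large.** The points $Z_j$ have law $R=(P+Q)/2$. The level condition at $(R,R)$ gives $\mathbb E\,\overline\psi(Z_\pi)\le e^{-E}$. For each $\pi$, except with probability $2\beta+e^{-E/2}$, we thus have both $\psi(Z_\pi,\sigma_\pi)\ge1/2$ and $\overline\psi(Z_\pi)\le e^{-E/2}$. In that case $W_\pi\ge e^{E/2}/4$.

By Markov's inequality, this holds for at least half of the injections, except with probability $4\beta+2e^{-E/2}$. As $W_\pi\ge1/2$ for all the others, we then have

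$$
\langle\log W_\pi\rangle\ge E/4-\log4. \tag{6.4}
$$

**Key identity.** Let $H_{\pi,i}$ be the complement of $\{\pi(t):t\ne i\}$ in $\{1,\dots,2M-1\}$. It has $M$ elements. The function $f_{\pi,i}$ depends neither on $\pi(i)$ nor on the data indexed by $H_{\pi,i}$. Given $i$ and the other values of $\pi$, the index $\pi(i)$ is uniform on $H_{\pi,i}$. Averaging (6.3) therefore gives

$$
\langle\log W_\pi\rangle=\Big\langle\sum_{j\in H_{\pi,i}}\log\big(1+\sigma_jf_{\pi,i}(Z_j)\big)\Big\rangle. \tag{6.5}
$$

**Conclusion.** We have $\sqrt{1+x}\le1+x/2-x^2/12$ on $[-1,1]$. For a fixed witness $f$, it follows that

$$
\mathbb E\sqrt{1+\sigma_jf(Z_j)}\le1+\frac{\Delta(f)}4-\frac{V(f)}{24}=1+\frac38S(f/3).
$$

Define

$$
\Xi_{\pi,i}=\frac12\sum_{j\in H_{\pi,i}}\log\big(1+\sigma_jf_{\pi,i}(Z_j)\big)-\frac{3M}8\,S(f_{\pi,i}/3).
$$

Conditioning on the data outside $H_{\pi,i}$ shows that $\mathbb E\,e^{\Xi_{\pi,i}}\le1$. By Jensen's inequality, $\mathbb E\,e^{\langle\Xi_{\pi,i}\rangle}\le1$. Hence $\langle\Xi_{\pi,i}\rangle\le E/16$, except with probability $e^{-E/16}$. Combining this with (6.4), (6.5) and the concavity of $S$, we obtain

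$$
\frac{3M}8S(\widehat g)\ge\frac12\langle\log W_\pi\rangle-\frac E{16}\ge\frac E{16}-\log2\ge\frac E{32}.\qquad∎
$$

### 6.4. Proof of Theorem 3.1

**Upper bound.** Take a learner that reaches $\rho=\rho^\star(\ell/128)/2$ with probability at least $1-\delta$. At larger sample sizes, let it discard the extra observations. For an admissible sequence and $C$ large, (3.1) implies the assumptions of Theorem 3.3, with $J=\{1,\dots,D^\star-1\}$ and $\rho_j=\rho$.

Since $\delta\le\alpha/(20D)$, we have $\mathbb P(\Omega^c)\le3\alpha/4$. On $\Omega$, $\widehat D=D^\star$. Summing (3.2) over $j$ with $u=4096\log(32D/\alpha)/\rho$ adds at most $\alpha/4$ to the failure probability. As $u\le CL/\rho$, this proves (a).

**Lower bound.** By monotonicity we may take $\delta=e^{-4L}$. We may also assume that $r^\star<\ell/2$, so that $b=2r^\star+1\le\ell$. Note that $L\ge\log16$. Set $E=96L$, and fix a universal odd integer $q\ge28\cdot577$, so that $2e^{-qL/28}\le e^{-6E}$.

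Fix $i\in\{1,2,3\}$, and give $q\ell$ observations of $P$ and of $Q$ to the rule of Lemma 6.4. What remains is a classifier $\varphi:\mathcal X^{qb}\to\{\pm1\}$. If $(P,Q)\in\mathcal C_i$, Markov's inequality shows that its two conditional error probabilities are at most $e^{-5E}$, except with probability $2e^{-E}$.

Apply Lemma 6.5 to $\varphi$, and then Lemma 6.6 with fresh observations. Both constructions use only finite sums and comparisons, so the result is a measurable learner. The size of the label test is

$$
M=8qb+\lceil160E\rceil\le C(r^\star+L).
$$

For $(P,Q)\in\mathcal C_i$, the resulting witness $g_i$ has score at least $E/(12M)=8L/M$, except with probability

$$
2e^{-E}+4e^{-E}+3e^{-E/16}\le9e^{-6L}\le\delta/2.
$$

Finally, apply Lemma 6.3 to $g_1,g_2,g_3$, with $80M$ fresh observations of each law and failure probability $\delta/2$. Since $\log(12/\delta)\le5L$, the final witness has score at least $2L/M-L/M=L/M$. This holds with probability at least $1-\delta$, for every $(P,Q)\in\mathcal C$.

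The whole construction uses at most $C\ell$ observations of each law, because $r^\star\le\ell$ and $L\le\ell$. Therefore

$$
\rho^\star(C\ell,e^{-4L})\ge\frac L{C(r^\star+L)}, \tag{6.6}
$$

which proves (b). ∎

### 6.5. Proof of Theorem 3.2

**Upper bound.** Let $N=\lfloor\ell/C\rfloor$, and take a two-sample test with exponent $E=E^\star(N)/2$. By assumption, $E\ge CL/2\ge24$. With $R=(P+Q)/2$, we have $P^{\otimes N}\otimes Q^{\otimes N}\le4^NR^{\otimes2N}$. Comparing power and level gives $1/2\le4^Ne^{-E}$, and hence $E\le2N$.

Define a label test of size $4N$ by applying the two-sample test to the first $N$ points of each label. If one label occurs fewer than $N$ times, the label test returns $0$. Its level is at most $e^{-E}$, and its type II error on $\mathcal C$ is at most $\alpha/(200D)+2e^{-N/2}$.

By Lemma 6.6, a learner using samples of size $8N$ reaches the score $E/(48N)$, except with probability

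$$
\frac{\alpha}{50D}+11e^{-E/16}\le\frac{\alpha}{20D}.
$$

For $C$ large enough, Theorem 3.1(a) applies and gives the claim.

**Lower bound.** Assume that $r^\star<\ell/2$. By (6.6), for a universal constant $C_1$, some learner using samples of size $C_1\ell$ reaches

$$
\rho=\frac L{C_1(r^\star+L)}\ge\frac L{2C_1\ell}
$$

with probability at least $1-e^{-4L}$.

Compute the statistic $W$ of Lemma 6.1 on $N=\lceil192C_1\ell\rceil$ further observations of each law, and reject when $W\ge e^{N\rho/24}$. This test has level at most $e^{-N\rho/24}$. Since $N\rho/24\ge4L$, its type II error is at most $2e^{-4L}\le\alpha/(200D)$. Hence

$$
E^\star(C\ell)\ge\frac{N\rho}{24}\ge\frac{8\,\ell L}{r^\star+L}.\qquad∎
$$

## Appendix. Proofs for Section 4

### A.1. Proof of Corollary 4.1

Minsker [19] proves the following. Given $N\ge C\log(1/\delta)$ i.i.d. vectors in a separable Hilbert space, with total variance at most $V$ and with $\delta\le1/2$, the geometric median of means is within $C\sqrt{V\log(1/\delta)/N}$ of their expectation with probability at least $1-\delta$.

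Apply this to the vectors $k(\cdot,Y_i^+)-k(\cdot,Y_i^-)$, and note that $\Delta^2\le2V$. If $N\Delta^2/V\ge C\log(1/\delta)$, we obtain $\widetilde\mu$ with $\|\widetilde\mu-\mu\|_{\mathcal H}\le\Delta/2$, with probability at least $1-\delta$. Since $\widetilde\mu(x)^2\le\|\widetilde\mu\|_{\mathcal H}^2\,k(x,x)$,

$$
S(\widetilde\mu/V)\ge\frac{2\langle\widetilde\mu,\mu\rangle_{\mathcal H}-\|\widetilde\mu\|_{\mathcal H}^2}V=\frac{\Delta_k^2-\|\widetilde\mu-\mu\|_{\mathcal H}^2}V\ge\frac{3\Delta^2}{4V}.
$$

Clip $\widetilde\mu/V$ to $[-1,1]$ and apply Theorem 3.1(a). ∎

### A.2. Proof of Proposition 4.1

Norms and inner products are those of $L^2(\nu)$, and $\Delta=\Delta_k$. Let $Tu=\int k(\cdot,y)u(y)\,d\nu(y)$. This operator is positive, it has norm at most $A$ by Schur's test, and $|Tu|\le A$ whenever $|u|\le1$. We have $\mu=T\eta$ and $\langle\eta,\mu\rangle=\Delta^2$, hence $\|\mu\|^2\le A\Delta^2$.

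Let $\xi=\widehat\mu-\mu$, so that $\mathbb E\|\xi\|^2\le F/N$. For $|u|\le1$, the variable $\langle u,\xi\rangle$ is the average of the centered versions of $Tu(Y_i^+)-Tu(Y_i^-)$. These are bounded by $4A$ and have variance at most $\|Tu\|^2$. By Bernstein's inequality,

$$
\langle\eta,\xi\rangle\ge-\Delta^2/4
$$

with probability at least $1-e^{-cN\Delta^2/A}$.

Put $r^2=\lambda\Delta^2$ and

$$
Z=\sup\{\langle u,\xi\rangle:\ |u|\le1,\ \|u\|\le r\}.
$$

The supremum can be restricted to a countable set, because $\langle u,\xi\rangle=\langle Tu,\xi\rangle_{\mathcal H}$ and $\mathcal H$ is separable. We have $\mathbb EZ\le r\sqrt{F/N}\le\Delta^2/32$.

For a supremum of centered empirical means with summands bounded by $b$ and variances at most $v$, Bousquet's inequality [3] gives, with probability at least $1-e^{-x}$,

$$
Z\le2\,\mathbb EZ+\sqrt{2vx/N}+4bx/(3N).
$$

Here $b=4A$ and $v=A^2r^2\le A\Delta^2/10$. Taking $x=cN\Delta^2/A$ with $c$ small gives $Z\le\Delta^2/8$.

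We work on the intersection of these two events. Write $h=\lambda\widehat\mu$ and $g=\widehat g_{k,\lambda}$. Since $g$ is the clipped version of $h$ and $|\eta|\le1$, we have $(\eta-g)(h-g)\le0$ pointwise. Hence

$$
S(g)=2\langle\eta,g\rangle-\|g\|^2\ge2\langle\eta,h\rangle-\big(2\langle g,h\rangle-\|g\|^2\big).
$$

The first term is at least $\frac32\lambda\Delta^2$. For the second, we use $\langle g,\xi\rangle\le Z(1+\|g\|/r)$ and maximize over $\|g\|$:

$$
2\langle g,h\rangle-\|g\|^2\le2\lambda Z+\lambda^2\Big(\|\mu\|+\frac Zr\Big)^2\le\lambda\Delta^2\Big(\frac14+\frac15+\frac1{32}\Big)\le\frac{\lambda\Delta^2}2.\qquad∎
$$

### A.3. Proof of Corollary 4.2

Constants may depend on $(s,d,\Lambda)$, and $\kappa\le1$.

**Upper bound.** As in [15], we use the Gaussian kernels

$$
k_h(x,y)=(2\pi h^2)^{-d/2}e^{-|x-y|^2/(2h^2)}.
$$

In Proposition 4.1 we can take $A=2\Lambda$ and $F=4\Lambda h^{-d}$. Let $h\le1$ be the largest power of $1/2$ with $8\Lambda^2h^{2s}\le\kappa^2$. By Plancherel's identity,

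$$
\Delta_{k_h}^2=(2\pi)^{-d}\int e^{-h^2|\omega|^2/2}\,|\mathcal F(q-p)|^2\,d\omega\ge e^{-1/2}\big(\kappa^2-4\Lambda^2h^{2s}\big)\ge\frac{\kappa^2}4.
$$

For sample sizes at least $\ell/256$, Proposition 4.1 therefore applies with some $\lambda\le1$ that is a power of $1/2$ and satisfies $\lambda\kappa^2\ge c/\gamma$. It gives a score at least $c/\gamma$, except with probability $2e^{-c\ell\kappa^2}$. Under the condition in (4.1), this probability is at most $\alpha/(40D)$. Theorem 3.1(a) then yields the upper bound.

**Adaptation.** At size $N$, compute $\widehat g_{k_h,\lambda}$ on half of the data, for all powers of $1/2$ with $h\in[N^{-2},1]$ and $\lambda\in[N^{-1},1]$. Apply Lemma 6.3 on the other half.

For $N\ge\ell/128$ and $\ell\ge C\gamma$, this grid contains the pair used above. Indeed, $\lambda\ge c/\gamma$ and $h\ge c\kappa^{1/s}\ge c/(\ell\gamma)$. There are $O(\log^2N)$ candidates, so the additive loss in Lemma 6.3 is at most $C(L+\log\log N)/N$. Under the stated condition, the final score is still at least $c/\gamma$, with probability at least $1-\alpha/(20D)$. We conclude by Theorem 3.3, as in Section 6.4.

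**Lower bound.** Let $p_0$ be a smooth, compactly supported density equal to $1/2$ on $[0,1]^d$. Three translates of $p_0$ with disjoint supports show that Assumption 1 holds for small $\kappa$.

Let $\zeta$ be smooth and supported in $(0,1)^d$, with $\int\zeta=0$ and $\int\zeta^2=1$. Put $h=1/\lfloor\kappa^{-1/s}\rfloor$, and divide $[0,1]^d$ into $K=h^{-d}$ cubes with lower corners $x_i$. The functions $e_i=h^{-d/2}\zeta((\cdot-x_i)/h)$ are orthonormal. For $\sigma\in\{\pm1\}^K$, set

$$
q_\sigma=p_0+\kappa K^{-1/2}\sum_i\sigma_ie_i.
$$

For small $\kappa$ this is a density, and $\|q_\sigma-p_0\|_2=\kappa$. The derivatives of order $\lceil s\rceil$ of $q_\sigma-p_0$ have $L^2$ norm at most $C\kappa h^{-\lceil s\rceil}$. The $L^2$ norm of its Fourier transform on $\{|\omega|>t\}$ is thus at most

$$
C\kappa\min\{1,(ht)^{-\lceil s\rceil}\}\le C\kappa(ht)^{-s}\le Ct^{-s},
$$

with $C$ depending only on $(s,d)$. So $(p_0,q_\sigma)\in\mathcal C$ when $\Lambda\ge\Lambda_0(s,d)$.

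For a witness $g$, let $a_i=\int ge_i$, and let $u$ be a unit vector such that $a=|a|u$. Bessel's inequality gives $V(g)\ge|a|^2/2$. Therefore

$$
S(g)\le2\kappa K^{-1/2}\langle\sigma,a\rangle-\frac{|a|^2}2\le\frac{2\kappa^2}K\langle\sigma,u\rangle^2\le2\kappa^2.
$$

Now draw $\sigma$ uniformly, and let $g$ be learned from samples of size $N$. The likelihood factorizes over the cubes, so the $\sigma_i$ are independent given the data and the seed. If $m$ denotes the posterior mean of $\sigma$, it follows that $\mathbb E\langle\sigma,u\rangle^2\le1+\mathbb E|m|^2$.

Fix the signs other than $\sigma_i$, and let $q_\pm$ be the two possible densities. With $f_\pm=q_\pm^{\otimes N}$, we have $m_i=(f_+-f_-)/(f_++f_-)$. Since $q_++q_-=1$ on the $i$-th cube,

$$
\mathbb E\,m_i^2=\frac12\int\frac{(f_+-f_-)^2}{f_++f_-}\le\int\big(\sqrt{f_+}-\sqrt{f_-}\big)^2\le N\int\big(\sqrt{q_+}-\sqrt{q_-}\big)^2\le\frac{4N\kappa^2}K.
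$$

By Markov's inequality, for every $\delta\le1/2$,

$$
\rho^\star(N,\delta)\le\min\Big\{2\kappa^2,\ \frac{4\kappa^2(1+4N\kappa^2)}K\Big\},\qquad\text{where }K\ge2^{-d}\kappa^{-d/s}. \tag{A.1}
$$

Thus $\rho^\star(C\ell)\le C/\gamma$ if $\ell\kappa^2\ge1$, and $\rho^\star(C\ell)\le2/\ell$ otherwise. Since $\rho^\star\le2\kappa^2$, the term $-L$ in Theorem 3.1(b) is absorbed when $\kappa_0$ is small. This gives the lower bound. ∎

### A.4. Proof of Corollary 4.3

**Upper bound.** Diakonikolas et al. [4] construct a two-sample test whose two error probabilities are at most $e^{-E}$, for $E\ge1$, as soon as

$$
N\ge C\Big[\Big(\frac{K^2E}{\kappa^4}\Big)^{1/3}+\frac{\sqrt{KE}+E}{\kappa^2}\Big].
$$

For $N=\ell/C$ we can take $E=c\ell/\gamma$. Under the condition in (4.1), $e^{-E}\le\alpha/(200D)$, and Theorem 3.2(a) gives $r^\star\le CL\gamma$.

**Lower bound.** Three point masses show that Assumption 1 holds. Applying (2.1) to the Bernoulli laws with parameters $1/2$ and $1/2+\kappa$ gives $\rho^\star\le C\kappa^2$. The term $-L$ in Theorem 3.1(b) is therefore absorbed again.

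Let $\rho=\rho^\star(C\ell)/2$. If $\rho<1/\ell$, we obtain $r^\star\ge c\ell$. Otherwise, set $b=\lceil1000/\rho\rceil\le C\ell$, and learn a witness $g$ whose score is at least $\rho$ with probability at least $1-\delta$.

Classify a block of $b$ observations by comparing the mean of $g$ on this block with its means on $b$ fresh observations of $P$ and of $Q$, and choosing the closer one. The answer is correct if each of the three means is at distance less than $\Delta(g)/4$ from its expectation. Since $V(g)\le2\Delta(g)$ and $\Delta(g)\ge\rho/2$, Chebyshev's inequality bounds the error probability by $\delta+192/(b\rho)\le1/3$.

We now use the lower bound of [8], also given in [7, Table 2]. A rule with error at most $1/3$ over $\mathcal C$, based on reference samples of size $N$ and a block of size $b\le N$, must satisfy

$$
b\ge c\Big(\frac1{\kappa^2}+\frac K{N\kappa^4}+\frac{K^2}{N^2\kappa^4}\Big).
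$$

Here $b\le N\le C\ell$, so $1/\rho\ge c\gamma$. Theorem 3.1(b) concludes the proof. ∎
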